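\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Proof}[1]{\medskip\noindent\textbf{Proof of #1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Robust Multiple Stopping Is Intractable ---\\ Even under Small and Memoryless Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm solves robust optimal multiple stopping at polynomial cost. In our model, ambiguity concerns one coin per period. Its bias is known up to an arbitrarily small $\theta$, and it has no effect on the rewards of later periods. With one exercise right, such ambiguity can be removed in closed form. With $L$ rights and at most $3L$ dates, every randomized algorithm needs $\exp(\Omega(\theta\sqrt L/\log^2L))$ reward evaluations to reach inverse polynomial accuracy. For explicitly given models, approximation within $L^{1-\eta}$ is PSPACE-hard, and the value functions admit no accurate regression of polynomial size unless $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$. The results extend to $g$-expectations with drift or jump intensity ambiguity and, without any ambiguity, to swing options with volume limits and a refraction period. The proofs turn the number of unused rights into the memory of a verifier in an interactive proof.
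\end{abstract}

\noindent\textbf{Keywords:} Multiple stopping; Ambiguity; Swing options; Monte Carlo; Regression; Lower bounds; Interactive proofs.\\[2mm]
\noindent\textbf{AMS Subject Classification:} \textit{Primary}: 60G40; 68Q17; \textit{Secondary}: 65C05; 90C39; 91G60.

\section{Introduction}

This paper is about the cost of computing
\begin{equation}\label{eq:problem}
Y^{\ast,L}:=\sup_{\tau_1<\cdots<\tau_L}\ \sup_{\Q\in\mathcal Q}\ \E_{\Q}\Big[\sum_{l=1}^LH_{\tau_l}\Big].
\end{equation}
Here $H$ is a reward process with values in $[0,1]$ on $T$ dates, $L$ is the number of exercise rights, and $\mathcal Q$ is a family of probability measures. Rights not used by the last date expire.

Laeven, Schoenmakers, Schweizer and Stadje \cite{LSSS} established pathwise dual representations for \eqref{eq:problem} and built on them a primal-dual method without nested simulation. Their bounds converge as the regression basis and the sample grow. For a given basis and sample, the work is linear in $L$. This leaves the question that decides whether the problem is tractable: how large must the basis and the sample be? More generally, does any method have a total cost that is polynomial in the dimension, $T$, $L$ and the inverse accuracy?

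We show that none does. That would be unremarkable if $\mathcal Q$ could steer a high-dimensional state, since a single robust expectation would then be a general control problem. We exclude this. The state in our model has the same law under every $\Q\in\mathcal Q$. Only one coin per period is ambiguous, its probability lies in an interval $[p-\theta,p+\theta]$, and later rewards do not depend on it. For $L=1$ the maximizing measure is explicit and \eqref{eq:problem} is a standard stopping problem. For every fixed $L$ and accuracy, the cost is polynomial in $T$. When $L$ grows, we obtain the following:
\begin{itemize}
\item[(i)] Every randomized algorithm needs $\exp(\Omega(\theta\sqrt L/\log^2L))$ reward evaluations for accuracy $\theta/(8L^3)$, already when $T\le3L$. This bound is unconditional. Nested simulation needs $\exp(O(L\log(L/\theta)))$ evaluations, so for fixed $\theta$ the complexity is $\exp(L^{\Theta(1)})$.
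\item[(ii)] The cost remains exponential in a power of $L$ if an error $L^{1-\eta}$ is allowed, although the value is at most $L$. For explicit models this approximation problem is PSPACE-hard.
\item[(iii)] Unless $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$, value functions cannot be approximated to inverse polynomial accuracy in $L^2$ by polynomially many efficiently computable basis functions, however these are chosen.
\end{itemize}
The results hold in the Brownian-Poisson framework of \cite{LSSS}, for every positive level of drift or jump intensity ambiguity. They also hold, under a single measure, for the swing contracts of Bender, Schoenmakers and Zhang \cite{BSZ}.

The reason is that the contract remembers what the rewards forget. The number of unused rights accumulates the outcomes of the coins, and the maximizing measure may depend on that number. Two mechanisms turn this into a memory. First, one ambiguous coin creates a convex kink in the value, and averaging such kinks penalizes any prescribed set of counts. Second, coins that change the count by one or by three let even and odd counts drift in different directions. Together they make the count act as a shift register. The holder of the rights then plays the prover in an interactive proof, and the state process supplies the challenges.

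Simulation methods for stopping problems include regression \cite{LS} and martingale duality \cite{R02,HK}. For multiple stopping see \cite{CT,MH,S12,BSZ}, and for stopping under ambiguity see \cite{Riedel,KLLSS}. Guarantees that do not depend on the dimension are more recent. Chen and Goldberg \cite{CG} solve standard single stopping in time polynomial in $T$ at fixed accuracy. AmaniHamedani \textit{et al.} \cite{AAIKS} give a multiplicative scheme with stronger oracles, and a lower bound for sampling oracles when the range of the rewards is unrestricted. Ye and Wong \cite{YW} prove expressivity results for dual martingales in switching problems under structural assumptions.

Exponential lower bounds for general planning are due to Kearns, Mansour and Ng \cite{KMN} and Belomestny \cite{B26}. They hide information among exponentially many states that the controller can reach. In \eqref{eq:problem} the controlled state takes only $L+1$ values and is monotone in time. Chalasani, Jha and Saias \cite{CJS} proved hardness of exact option pricing. PSPACE-hardness of stochastic optimization goes back to Papadimitriou \cite{P85}, and hardness of approximation through interactive proofs to Condon, Feigenbaum, Lund and Shor \cite{CFLS}; see also \cite{PPSW}. We use the sum-check method \cite{LFKN,Sh92} in the form given by Shen \cite{Shen}. Our unconditional bound hides a secret in a linear code, in the spirit of Shamir \cite{Sh79} and of Aaronson and Wigderson \cite{AW}. Our contribution is to realize such protocols inside \eqref{eq:problem}. We know of no earlier superpolynomial lower bound in the number of rights.

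The results are worst-case statements and leave three questions open. We do not close the gap between $\sqrt L$ and $L$ in the exponent. The bound is void if the total ambiguity $\theta^2L$ stays bounded. It also says nothing about \eqref{eq:problem} with a single measure.

Section~\ref{sec:model} introduces the model and its tractable cases, and Section~\ref{sec:main} states the lower bounds. Section~\ref{sec:embed} contains the embedding on which they rest. Section~\ref{sec:BP} treats $g$-expectations and swing options. The proofs are collected in the Appendix.

\section{Multiple Stopping under Memoryless Ambiguity}\label{sec:model}

\subsection{Basic Notions}

Logarithms are to base two. Fix an interval $I=[p-\theta,p+\theta]\subseteq[0,1]$ with $\theta>0$. The dates are grouped into periods $i=1,\ldots,N$, and period $i$ has $s_i\ge1$ dates. In period $i$, a state $X_i$ is revealed first, and then a coin $\xi_i\in\{0,1\}$. The rewards at the dates of the period are the entries of a vector
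\[
h_i(X_i,\xi_i)\in[0,1]^{s_i}.
\]
The process $X$ is a Markov chain on a finite, possibly very large, set. For instance, $X_i$ may be the history of an underlying process. The family $\mathcal Q$ consists of all measures such that, for every $i$:
\begin{enumerate}
\item[(M1)] Given the past states and coins, $X_i$ follows the transition law of the chain.
\item[(M2)] Given the past and $X_i$, the probability that $\xi_i=1$ lies in $I$.
\end{enumerate}
This family is stable under pasting, so it defines a recursive coherent evaluation of the kind studied in \cite{LSSS}.

\subsection{The Stopping Problem}

Let $G_i^\xi(j)$ be the sum of the $j$ largest entries of $h_i(X_i,\xi)$. Let $V_i(x)=V_i(X_i,x)$ be the value with $x$ rights once $X_i$ is known. Set $V_{N+1}=0$ and $C_i(x)=\E[V_{i+1}(x)\mid X_i]$. Problem \eqref{eq:problem} is a finite Markov decision problem, so $Y^{\ast,L}=\E[V_1(L)]$ and
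\begin{equation}\label{eq:bellman}
V_i(x)=\max_{q\in I}\ \sum_{\xi\in\{0,1\}}q^\xi(1-q)^{1-\xi}\max_{0\le j\le\min(x,s_i)}\big\{G_i^\xi(j)+C_i(x-j)\big\}.
\end{equation}

A \emph{query} is an evaluation of some $h_i$ at an argument chosen by the algorithm. In the lower bounds, the law of $X$ is known, sampling and computation are free, and only queries are counted. They therefore cover all methods that access the rewards by simulation or evaluation. An algorithm has \emph{accuracy} $\varepsilon$ if, on every instance, its output is within $\varepsilon$ of $Y^{\ast,L}$ with probability at least $2/3$.

An \emph{explicit} instance consists of $L$ and $T$ in unary, together with Boolean circuits that compute the rewards and list the successors of a state with their rational probabilities.

\subsection{Tractable Cases}

\begin{proposition}\label{prop:easy}
\begin{itemize}
\item[(i)] Suppose that $L=1$, or that $s_i=1$ for all $i$. Let $\Q^\ast$ give $\xi_i=1$ conditional probability $p+\theta$ if $G_i^1(1)\ge G_i^0(1)$, and $p-\theta$ otherwise. Then $Y^{\ast,L}$ is the value of the standard problem under $\Q^\ast$.
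\item[(ii)] There is a polynomial $P$ such that, for $T\ge2$ and $0<\varepsilon\le1/2$, accuracy $\varepsilon$ can be attained with $T^{P(L/\varepsilon)}$ queries and conditional draws of $X$.
\end{itemize}
\end{proposition}

Backward induction on a sampled tree \cite{KMN} attains accuracy $\varepsilon$ at cost $\exp(O(T\log(TL/\varepsilon)))$. This is the upper bound quoted in the Introduction.

\section{Lower Bounds}\label{sec:main}

\subsection{Simulation Complexity}

Our main result needs no complexity-theoretic assumption.

\begin{theorem}\label{th:query}
There is an absolute constant $c>0$ with the following property. Let $L\ge2$ and suppose that
\[
n:=\Big\lfloor\frac{c\,\theta\sqrt L}{\log^2L}\Big\rfloor\ge2 .
\]
Then there is a family of instances with $L$ rights, at most $3L$ dates and a common chain $X$, such that every algorithm with accuracy $\theta/(8L^3)$ makes at least $2^n/6$ queries in expectation on some instance. All periods except the last two have three dates.
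\end{theorem}

The high accuracy is not essential, because the value scales exactly.

\begin{lemma}\label{lem:scale}
Replace every date by $B$ dates with the same reward, and $L$ by $BL$. Then the value is multiplied by $B$.
\end{lemma}

\begin{corollary}\label{cor:coarse}
Fix $I$ and $\eta\in(0,1]$. For infinitely many $L$, accuracy $L^{1-\eta}$ requires $\exp(\Omega(L^{\eta/8}/\log^2L))$ queries on instances with at most $3L$ dates.
\end{corollary}

\subsection{Computational Complexity and Regression}

Knowing the model completely does not help.

\begin{theorem}\label{th:pspace}
Fix rational $p$ and $\theta$, and $\eta\in(0,1]$. It is PSPACE-hard to compute $Y^{\ast,L}$ within $L^{1-\eta}$ for explicit instances.
\end{theorem}

A regression with polynomially many efficiently computable basis functions and coefficients of polynomial bit length is a circuit of polynomial size. So is a ReLU network of polynomial description length. The next statement rules these out, whatever time is spent on fitting them.

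\begin{corollary}\label{cor:regression}
Fix rational $p$ and $\theta$. There is a sequence of instances, constructible in time polynomial in $k$, with $L_k$ rights and with $X_1$ uniform on a set of bit strings, that has the following property. If circuits $\Psi_k$ of size polynomial in $k$ satisfy
\[
\E\big[(\Psi_k(X_1)-V_1(X_1,L_k))^2\big]\le L_k^{-8}\qquad\text{for all }k,
\]
then $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$.
\end{corollary}

\section{A General Embedding}\label{sec:embed}

\subsection{Window Games}

A \emph{window game} with $J$ steps and width $m$ has one player, the prover. It is specified by random variables $\omega_1,\ldots,\omega_J$ with finite ranges and by tests
\[
t_j(\omega_1,\ldots,\omega_j;u,b)\in\{0,1\},\qquad u\in\{0,\ldots,2^m-1\},\quad b\in\{0,1\}.
\]
A register starts at $u_1=0$. At step $j$, the prover sees $\omega_j$ and writes a bit $b_j$. The test $t_j$ is applied to $(u_j,b_j)$, and the register becomes
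\begin{equation}\label{eq:shift}
u_{j+1}=f_{b_j}(u_j),\qquad f_b(u):=\lfloor u/2\rfloor+2^{m-1}b .
\end{equation}
Thus a test sees all the randomness so far, but only the last $m+1$ bits written. The \emph{value} is the largest probability of passing all tests. Private randomness does not increase it. We shall use that $f_0$ and $f_1$ are both nondecreasing.

\begin{theorem}\label{th:embed}
There is an absolute constant $c_0>0$ with the following property. Suppose that $L\ge2$ and
\begin{equation}\label{eq:size}
J\,2^m\le c_0\,\theta^2L/\log L .
\end{equation}
Then every window game with $J$ steps and width $m$ has an associated instance with $L$ rights and at most $3L$ dates such that
\begin{align*}
\text{the game has value }1&\ \Longrightarrow\ Y^{\ast,L}>v+\theta/(8L^3),\\
\text{the game has value at most }1/2&\ \Longrightarrow\ Y^{\ast,L}<v-\theta/(8L^3).
\end{align*}
The number $v$ depends only on $J,m,L,p,\theta$. The law of $X$ does not depend on the tests, and the answer to a query depends on at most one of the functions $t_j(\omega_1,\ldots,\omega_j;\cdot,\cdot)$.
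\end{theorem}

\subsection{The Construction}

Put $K=2^m$ and
\begin{gather*}
w=4+\lceil\theta^{-1}\log(16L^2)\rceil,\qquad D=2w+4,\qquad M=\lceil DK/\theta\rceil,\qquad R=J(M+1),\\
\gamma=1/(2L),\qquad\beta=\theta/(4L^2).
\end{gather*}
Since $R=O(JK\theta^{-2}\log L)$, condition \eqref{eq:size} gives $3R<L$ if $c_0$ is small enough. The instance has $R$ working periods of three dates, followed by two settlement periods of $L$ dates.

\paragraph{Working periods.} These form $J$ stages. Stage $j$ starts by revealing $\omega_j$. It consists of one \emph{choice period} and then $M$ \emph{transport periods}, with rewards
\[
\text{choice: }(\tfrac12,0,0);\qquad\qquad\text{transport: }(\tfrac23,\tfrac23,\tfrac23)\text{ if }\xi_i=1,\quad(1,0,0)\text{ if }\xi_i=0 .
\]
An unused right will be worth about $1/2$. The holder is therefore free to use zero or one right in a choice period, and will use exactly $1+2\xi_i$ rights in a transport period.

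\paragraph{Admissible counts.} Let $S_i$ be the number of rights used in the first $i$ periods, and let $\nu_i$ be the number of transport periods among them. Define the \emph{position} and the \emph{parity} by
\[
Z_i=S_i-(1+2p)\nu_i,\qquad b=(S_i-\nu_i)\bmod2 .
\]
Using $1+2\xi_i$ rights in a transport period preserves the parity and changes the position by $2(\xi_i-p)$. Number the periods of a stage by $k=0,\ldots,M$, and define the \emph{tracks}
\[
\zeta_{u,b}(k)=D\Big[\Big(1-\frac kM\Big)u+\frac kMf_b(u)\Big],\qquad u\in\{0,\ldots,K-1\}.
\]
A track moves by at most $DK/M\le\theta$ per period.

Let period $i$ be period $k$ of stage $j$. The count $S_i$, with parity $b$, is \emph{admissible} if there is a \emph{witness} $u$ such that
\[
|Z_i-\zeta_{u,b}(k)|\le w\qquad\text{and, if }k=0,\qquad t_j(\omega_1,\ldots,\omega_j;u,b)=1 .
\]
Let $F_i$ be the set of $x\in\{1,\ldots,L\}$ for which the count $L-x$ is not admissible after period $i$.

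\paragraph{Inspection.} Let $\iota$ be uniform on $\{1,\ldots,R\}$ and independent of the $\omega_j$. It is revealed at the start of period $\iota+1$. The remaining working periods then pay zero and reveal no further $\omega_j$. Put $F=F_\iota$.

\paragraph{Settlement.} At the start of period $R+1$, draw $y$ uniformly from $\{1,\ldots,L\}$ and a fair bit $\sigma$.
\begin{itemize}
\item If $\sigma=1$, then period $R+1$ pays $\frac12+\gamma$ at every date if $\xi_{R+1}=1$. If $\xi_{R+1}=0$, it pays $\frac12+\gamma y$ at its first date and zero afterwards. Period $R+2$ pays $\frac12$ at every date.
\item If $\sigma=0$, then period $R+1$ pays zero. Date $x$ of period $R+2$ pays $W(x)-W(x-1)$, where
\[
W(x)=\tfrac x2+\gamma\big[\theta y-px-\theta|x-y|-\theta\,1_{\{x=y\}}1_F(y)\big].
\]
\end{itemize}
The state $X_i$ lists the $\omega_j$ revealed so far, $\min(\iota,i)$, and, from period $R+1$ on, $(y,\sigma)$.

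\medskip
The first lemma shows that the settlement imposes an arbitrary penalty on the number of rights.

\begin{lemma}\label{lem:settle}
The settlement rewards lie in $[0,1]$. Before $(y,\sigma)$ is drawn, the settlement with $x\in\{1,\ldots,L\}$ rights has value
\[
\tfrac x2+\kappa-\beta\,1_F(x),\qquad\text{where }\kappa=\gamma(1-p+\theta)(L+1)/4 .
\]
\end{lemma}

\begin{remark}
Under a single measure, the value is concave in the number of rights, so no such lemma can hold. This is the only place where an ambiguous coin affects more than three dates.
\end{remark}

Next consider the \emph{counter problem}, which has $R$ periods and no inspection. A controller observes the $\omega_j$ and the coins. In a choice period he increases the count by $0$ or $1$. In a transport period he selects the probability $q\in I$ of $\xi_i=1$, and the count increases by $1+2\xi_i$. A \emph{violation} is a period after which the count is not admissible. Let $\Lambda^\ast$ be the least expected number of violations.

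\begin{lemma}\label{lem:forced}
We have $Y^{\ast,L}=v_0-\beta\Lambda^\ast/R$, where $v_0$ depends only on $J,m,L,p,\theta$.
\end{lemma}

\begin{lemma}\label{lem:tracks}
If the window game has value $1$, then $\Lambda^\ast\le1/8$. If it has value at most $1/2$, then $\Lambda^\ast\ge1/2$.
\end{lemma}

\subsection{Two Hard Games}

The first game hides a secret in the leaves of a tree. Let $n\ge2$, and let $a$ be the least positive integer with $2^a\ge4na$. There are $n$ blocks of $a$ rounds each. In each round, a \emph{challenge} $r$ is drawn uniformly from those vectors of $\F_2^a$ that lie outside the span of the earlier challenges of the same block. There are always at least $2^{a-1}$ such vectors, and the challenges of a block form a basis.

The sequences of challenges are the nodes of a tree. Given a root label $\chi_\emptyset\in\F_2^a$ and a bit $\mu_e$ at each inner node $e$, label the children $er$ of $e$ by
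\begin{equation}\label{eq:labels}
\chi_{er}=\chi_e+\mu_e\,r .
\end{equation}
The prover maintains a \emph{claim} $\chi$, initially $0$. In each round he writes a bit $\mu$, then sees $r$, and then writes the $a$ bits of a new claim $\chi'$. The tests check $\chi'=\chi+\mu r$ bit by bit. The last test also checks that the final claim is the label of the leaf reached.

When the $k$th bit of $\chi'$ is written, both $\mu$ and the $k$th bit of $\chi$ are among the preceding $a+1$ bits. So this is a window game with $m=a+1$ and $J=na(a+1)$.

\begin{proposition}\label{prop:secret}
\begin{itemize}
\item[(i)] The game has value $1$ if $\chi_\emptyset=0$, and value at most $1/2$ otherwise.
\item[(ii)] Let the $\mu_e$ be independent fair bits. Then the joint law of the labels of any set of fewer than $2^n$ leaves does not depend on $\chi_\emptyset$.
\end{itemize}
\end{proposition}

The second game is the interactive proof for PSPACE with short messages.

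\begin{proposition}\label{prop:qbf}
From a quantified Boolean formula one can construct, in polynomial time, a window game with polynomial-time tests such that $J2^m$ is polynomial in the length of the formula. Each $\omega_j$ is uniform on a set of polynomial size. The value is $1$ if the formula is true and at most $1/2$ otherwise.
\end{proposition}

\section{Consequences for Continuous-Time Models and Swing Options}\label{sec:BP}

\subsection{Ambiguity in a Brownian-Poisson Filtration}

Consider two independent drivers. The first is a Brownian motion that is free of ambiguity. The second is one of the following:
\begin{itemize}
\item[(A.)] a Brownian motion whose drift is any predictable process in $[-\delta,\delta]$;
\item[(B.)] a Poisson process whose intensity is any predictable process in $[\lambda-\delta,\lambda+\delta]$, with $0<\delta<\lambda$.
\end{itemize}
The associated $g$-expectations have drivers $\delta|z_2|$ and $\delta|\tilde z|$, and belong to the class treated in \cite[Section 5]{LSSS}.

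Give each period three time slots of length $\Delta$. The increment of the first driver over the first slot generates the transition of $X$. The second slot determines the coin: $\xi_i=1$ if the second driver has a positive increment over that slot. The exercise dates lie in the third slot. Write $\Phi$ for the standard normal distribution function.

\begin{proposition}\label{prop:cont}
The value of this continuous-time problem is the value of the problem of Section~\ref{sec:model} with
\[
I=\big[\Phi(-\delta\sqrt\Delta),\Phi(\delta\sqrt\Delta)\big]\ \text{ in (A.)},\qquad I=\big[1-e^{-(\lambda-\delta)\Delta},1-e^{-(\lambda+\delta)\Delta}\big]\ \text{ in (B.)}.
\]
\end{proposition}

With $\Delta=1$, Theorem~\ref{th:query} gives the bound $\exp(\Omega(\sqrt L/\log^2L))$ for every fixed $\delta>0$, on a time horizon of length $O(L)$. One can instead keep the horizon within $[0,1]$ by taking $\Delta=1/(3L)$. In case (A.) we then have $\theta\ge\delta/(8\sqrt L)$ for $\delta\le\sqrt L$, and the bound is $\exp(\Omega(\delta/\log^2L))$ once $\delta/\log^2L$ exceeds an absolute constant. It is superpolynomial already for $\delta=\log^4L$. By Proposition~\ref{prop:easy}, the size of $\delta$ creates no difficulty when $L=1$.

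\subsection{Volume Limits and Refraction without Ambiguity}

Now let there be a single measure. At date $t$ the holder may use up to a prescribed number of rights, each paying $H_t$, and any exercise at $t$ forbids exercise at $t+1$. This is a special case of the contracts in \cite{BSZ}.

\begin{corollary}\label{cor:swing}
For these contracts, with deterministic volume limits and $O(L)$ dates, accuracy $1/(16L^3)$ requires $\exp(\Omega(\sqrt L/\log^2L))$ queries. For every fixed $\eta\in(0,1]$, approximating the value of explicit instances within $L^{1-\eta}$ is PSPACE-hard.
\end{corollary}

\appendix

\section{Proofs for Section \ref{sec:model}}

\begin{Proof}{Proposition \ref{prop:easy}}
For $x\ge1$ put
\[
A_i^\xi(x)=\max_{1\le j\le\min(x,s_i)}\{G_i^\xi(j)+C_i(x-j)\}.
\]
Then \eqref{eq:bellman} reads $V_i(x)=\Gamma(A_i^0(x),A_i^1(x),C_i(x))$, where
\[
\Gamma(A^0,A^1,C)=\max_{q\in I}\big\{q\max(A^1,C)+(1-q)\max(A^0,C)\big\}.
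\]
The maximum is attained at $p+\theta$ if $A^1\ge A^0$ and at $p-\theta$ otherwise, whatever $C$ is.

(i) In both cases $A_i^\xi(x)=G_i^\xi(1)+C_i(x-1)$. Hence $\Q^\ast$ attains every maximum in \eqref{eq:bellman}.

(ii) We use the following result of \cite{CG}. For a standard stopping problem with $N$ dates and rewards in $[0,1]$, accuracy $\varepsilon'$ is attainable with $\exp(O(\varepsilon'^{-2}))N^{O(1/\varepsilon')}$ conditional simulations and reward evaluations. Taking medians lowers the failure probability to $\alpha$ at the cost of a factor $O(\log(1/\alpha))$.

Suppose that, at any state and for any $x'<x$, we can estimate $C_i(x')$ within $\varepsilon_{x-1}$ with probability at least $1-\alpha$. We may take $\varepsilon_0=0$. Form $\hat A_i^\xi$ from such estimates and truncate it to $[0,L]$. Use fresh random seeds in each period and include them in the state. Choose the coin's probability according to the order of $\hat A_i^0$ and $\hat A_i^1$. This defines a standard stopping problem with rewards $\hat A_i^{\xi_i}$, whose value obeys the recursion given by $\Gamma$.

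The map $\Gamma$ is $1$-Lipschitz for the maximum norm. In each period, some estimate fails with probability at most $L\alpha$, and the error is then at most $L$. By backward induction, the continuation values of the new problem are within $\varepsilon_{x-1}+NL^2\alpha$ of the $C_i(x)$. The algorithm of \cite{CG} therefore gives
\[
\varepsilon_x=\varepsilon_{x-1}+NL^2\alpha+L\varepsilon' .
\]
Take $\varepsilon'=\varepsilon/(2L^2)$ and $\alpha=\varepsilon/(2NL^3)$, so that $\varepsilon_L=\varepsilon$. Each of the $L$ levels of the recursion multiplies the cost by $T^{\mathrm{poly}(L/\varepsilon)}$.
\end{Proof}

\section{Proofs for Section \ref{sec:main}}

These proofs use the results of Section~\ref{sec:embed}, which are proved independently in Appendix~\ref{app:embed}.

\begin{Proof}{Theorem \ref{th:query}}
Take the game of Proposition~\ref{prop:secret} with parameter $n$. We have $a=O(\log n)$ and $2^a=O(n\log n)$, so $J2^m=O(n^2\log^3n)$. For small $c$ we have $n\le L$, and \eqref{eq:size} holds.

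The family consists of the instances given by Theorem~\ref{th:embed}, for all choices of $(\mu_e)$ and for two root labels, $0$ and a fixed nonzero vector. They share the chain $X$ and the number $v$. Comparing an estimate of accuracy $\theta/(8L^3)$ with $v$ identifies the root label with probability at least $2/3$. Each query can be answered from the label of one leaf.

Choose the root label and the $\mu_e$ uniformly at random. Suppose that the algorithm makes at most $Q$ queries in expectation on every instance. Halt it, with an arbitrary answer, if it attempts query number $2^n$. By Markov's inequality it still succeeds with probability at least $2/3-Q/2^n$.

Now fix its internal randomness. Each possible run is the event that a specified set of fewer than $2^n$ leaves has specified labels. By Proposition~\ref{prop:secret}(ii), this event has the same probability under both root labels. The success probability is therefore $1/2$, and $Q\ge2^n/6$.
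\end{Proof}

\begin{Proof}{Lemma \ref{lem:scale}}
Copying a strategy $B$ times shows that the new value is at least $B$ times the old one. Conversely, take a strategy for the new problem. Let $\Sigma_t$ be the number of rights it has used after the copies of date $t$, with $\Sigma_0=0$. For $U\in\{0,\ldots,B-1\}$, the sequence $\lfloor(\Sigma_t+U)/B\rfloor$ is adapted, starts at $0$, has increments in $\{0,1\}$ and is at most $L$. It is thus a strategy for the old problem. Its average over $U$ is $\Sigma_t/B$. Under any $\Q\in\mathcal Q$, some $U$ therefore earns at least the fraction $1/B$ of the expected reward.
\end{Proof}

\begin{Proof}{Corollary \ref{cor:coarse}}
Apply Lemma~\ref{lem:scale} to the instances of Theorem~\ref{th:query} with $L_0$ rights. Let $B$ be the least integer for which $L=BL_0$ satisfies $L^\eta\ge8L_0^4/\theta$. Then $L^{1-\eta}\le B\theta/(8L_0^3)$, so accuracy $L^{1-\eta}$ for the scaled instances gives accuracy $\theta/(8L_0^3)$ for the original ones. Finally, $L=O(L_0^{4/\eta})$.
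\end{Proof}

\begin{Proof}{Theorem \ref{th:pspace}}
Combine Proposition~\ref{prop:qbf} with Theorem~\ref{th:embed}, choosing a polynomially bounded number of rights that satisfies \eqref{eq:size}. The instance is explicit, since admissibility can be decided by trying all $K$ witnesses. The number $v$ is rational and computable in polynomial time. Scaling as in the previous proof has polynomial cost. An estimate within $L^{1-\eta}$ then decides the formula.
\end{Proof}

\begin{Proof}{Corollary \ref{cor:regression}}
We use the random self-reduction of Beaver and Feigenbaum \cite{BF}. Fix a PSPACE-complete language. Let $\F$ be the field with $2^d$ elements, where $d=\lceil\log(k+2)\rceil$. Let $\pi:\F^k\to\F$ be the multilinear extension of the indicator of the language on $\{0,1\}^k$.

The bits of $\pi(z)$ are computable in polynomial space. Hence the statement that bit $l$ of $\pi(z)$ equals one reduces in polynomial time to a quantified Boolean formula. Pad these formulas so that their games have the same $J$, the same $m$ and the same law of the challenges. Let $X_1=\omega_1=(z,l)$ be uniform, and play the game of the corresponding formula. Take $L_k$ polynomial in $k$, such that \eqref{eq:size} holds and
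\[
\frac{64}{\theta^2L_k^2}\le\frac1{3(k+1)d}.
\]
Theorem~\ref{th:embed} applies conditionally on $X_1$. By Markov's inequality, comparing $\Psi_k$ with $v$ gives the correct bit for all but a fraction $1/(3(k+1)d)$ of the pairs $(z,l)$.

To evaluate $\pi$ at an arbitrary $z$, draw $z'$ uniformly from $\F^k$. The polynomial $s\mapsto\pi(z+sz')$ has degree at most $k$, so it is determined by its values at $k+1$ nonzero elements $s$. Each point $z+sz'$ is uniform, so all these values are computed correctly with probability at least $2/3$. Repeating, taking majorities and fixing the random bits yields circuits of polynomial size for the language.
\end{Proof}

\section{Proofs for Section \ref{sec:embed}}\label{app:embed}

\begin{Proof}{Lemma \ref{lem:settle}}
For $\sigma=1$ the rewards lie in $[0,1]$ because $\gamma y\le1/2$. With $x\ge1$ rights, the holder earns $x/2+\gamma x$ if $\xi_{R+1}=1$ and $x/2+\gamma y$ otherwise. The maximum over $q\in I$ of the expected reward is
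\begin{equation}\label{eq:kink}
\tfrac x2+\gamma\big[px+(1-p)y+\theta|x-y|\big].
\end{equation}

For $\sigma=0$, note that both $|x-y|$ and $|x-y|+1_{\{x=y\}}$ are convex on the integers, with increments in $[-1,1]$. So $W$ is concave, with increments in $[\frac12-\gamma,\frac12]$. Also $W(0)=0$, as $y\ge1$. The value with $x$ rights is therefore $W(x)$.

The average of \eqref{eq:kink} and $W(x)$ is
\[
\tfrac x2+\tfrac\gamma2(1-p+\theta)y-\tfrac{\gamma\theta}2\,1_{\{x=y\}}1_F(y).
\]
Average over $y$ and use $\gamma\theta/(2L)=\beta$.
\end{Proof}

\begin{Proof}{Lemma \ref{lem:forced}}
Let $\Lambda_i(x)$ be the least expected number of violations in periods $i,\ldots,R$ of the counter problem, given the $\omega_j$ revealed by the start of period $i$ and the count $S_{i-1}=L-x$. Put $\Lambda_{R+1}=0$. We show by backward induction that, on $\{\iota\ge i\}$,
\begin{equation}\label{eq:induct}
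V_i(x)=\frac x2+\kappa_i-\beta\,\frac{\Lambda_i(x)}{R-i+1},\qquad L-3(i-1)\le x\le L .
\end{equation}
The constants $\kappa_i$ will depend only on $i,J,m,L,p,\theta$.

Values are nondecreasing in $x$, so nothing is gained by exercising at a zero reward. After the inspection, the value is thus that of Lemma~\ref{lem:settle}. Given $\iota\ge i$, we have $\iota=i$ with probability $1/(R-i+1)$. For $L-3i\le x\le L$, which implies $x\ge1$, we obtain
\[
C_i(x)=\frac x2+\kappa_i'-\beta\,\frac{1_{F_i}(x)+\E[\Lambda_{i+1}(x)\mid X_i]}{R-i+1},\qquad
\kappa_i'=\frac{\kappa+(R-i)\kappa_{i+1}}{R-i+1},
\]
where $\kappa_{R+1}=0$ and $\Lambda_{i+1}$ is averaged over any new $\omega_j$. The fraction multiplying $\beta$ lies in $[0,1]$, and $\beta<1/6$.

In a transport period, $G_i^\xi(j)-j/2$ equals $1/2$ at $j=1+2\xi$ and is at most $1/3$ for every other $j$. In a choice period, it equals $0$ at $j\in\{0,1\}$ and is at most $-1/2$ otherwise. The inner maximum in \eqref{eq:bellman} is therefore attained among the moves of the counter problem. Thus \eqref{eq:bellman} reduces to the recursion for $\Lambda_i$. This proves \eqref{eq:induct}, with $\kappa_i=\kappa_i'+\frac12$ for transport periods and $\kappa_i=\kappa_i'$ for choice periods. Take $i=1$ and $v_0=L/2+\kappa_1$.
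\end{Proof}

\begin{Proof}{Lemma \ref{lem:tracks}}
\textit{Games with value at most $1/2$.} Fix a controller. Let $b_j$ be the parity during stage $j$, and define $u_j$ by \eqref{eq:shift}. The bits $b_j$ are the moves of a prover who uses the coins as private randomness. It suffices to show that he passes all tests whenever no violation occurs. A violation then occurs with probability at least $1/2$.

Assume that there is no violation. We prove by induction on $j$ that $|Z-Du_j|\le w$ at the start of stage $j$. This holds for $j=1$.

The choice period changes $Z$ by at most $1$. A witness $u$ for that period thus satisfies $D|u-u_j|\le2w+1<D$. Hence $u=u_j$, and test $j$ is passed.

Write $b=b_j$. Let $u$ and $u'$ be witnesses for periods $k-1$ and $k$ of the stage. The position moves by at most $2$ and a track by at most $\theta$, so
\[
|\zeta_{u,b}(k)-\zeta_{u',b}(k)|\le2w+2+\theta<D .
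\]
Suppose that $f_b(u)\ne f_b(u')$. Since $f_b$ is nondecreasing, $u-u'$ and $f_b(u)-f_b(u')$ are nonzero integers of the same sign. The two tracks are then at distance at least $D$, a contradiction. So all witnesses of the stage have the same image $f_b(u_j)=u_{j+1}$. At $k=M$ this gives $|Z-Du_{j+1}|\le w$.

\medskip
\textit{Games with value $1$.} In the choice period of stage $j$, let the controller set the parity to the bit $b_j$ of a winning prover. Let $E_i=Z_i-\zeta_{u_j,b_j}(k)$ when period $i$ is period $k$ of stage $j$, and put $E_0=0$. A violation after period $i$ implies $|E_i|>w$. In a transport period, let him choose
\[
q_i=p-\theta\ \text{ if }E_{i-1}>0,\qquad q_i=p+\theta\ \text{ otherwise}.
\]
Consecutive tracks join up, so a choice period increases $E$ by $0$ or $1$. In a transport period,
\[
E_i-E_{i-1}=2(\xi_i-q_i)+d_i,
\]
where $d_i\le-\theta$ if $E_{i-1}>0$ and $d_i\ge\theta$ otherwise. In all cases $|E_i-E_{i-1}|\le3$.

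Suppose that $E_i>w$. Let $i_0$ be the least index with $E_{i_0},\ldots,E_i>0$, so that $E_{i_0}\le3$. Let $\ell$ be the number of transport periods among $i_0+1,\ldots,i$. The number of choice periods among them is at most $1+\ell/M\le1+\theta\ell/2$. Summing over the transport periods gives
\[
\sum2(\xi_s-q_s)\ge w-4+\theta\ell/2 .
\]
In particular $\ell\ge1$. For fixed $i_0$ and $i$, the left side is a sum of $\ell$ martingale differences, each with conditional range of length $2$. By the Azuma-Hoeffding inequality, this event has probability at most
\[
\exp\Big(-\frac{(w-4+\theta\ell/2)^2}{2\ell}\Big)\le e^{-\theta(w-4)}\le\frac1{16L^2}.
\]
If $E_i<-w$, take the least $i_0$ with $E_{i_0},\ldots,E_i\le0$. Choice periods only increase $E$, so the corresponding sum is at most $-(w-3+\theta\ell)$, and the same bound applies. Summing over $i_0$, $i$ and both signs yields $\Lambda^\ast\le2R^2/(16L^2)\le1/8$.
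\end{Proof}

\begin{Proof}{Theorem \ref{th:embed}}
The instance has $3R+2L\le3L$ dates. Put $v=v_0-5\beta/(16R)$. By Lemmas~\ref{lem:forced} and~\ref{lem:tracks}, the value lies above $v$ in the first case and below $v$ in the second, by at least
\[
\frac{3\beta}{16R}>\frac{9\theta}{64L^3}>\frac{\theta}{8L^3}.
\]
The tests enter only the rewards of period $R+2$, through $F_\iota$. This set depends on at most one test, at the values of $\omega_1,\ldots,\omega_j$ recorded in the state.
\end{Proof}

\begin{Proof}{Proposition \ref{prop:secret}}
(i) If $\chi_\emptyset=0$, the prover writes $\mu_e$ at each node $e$, and his claim always equals the label. Suppose that $\chi_\emptyset\ne0$ and that all tests are passed. The difference between claim and label is nonzero at the root and zero at the leaf. In a round it changes by $(\mu+\mu_e)r$. A nonzero difference can thus vanish only if $r$ equals it, which has conditional probability at most $2^{1-a}$. The value is at most $na\,2^{1-a}\le1/2$.

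(ii) It suffices to compare characters. Assign vectors $\phi_e\in\F_2^a$ to the leaves, fewer than $2^n$ of them nonzero. Extend the assignment to inner nodes by $\phi_e=\sum_r\phi_{er}$. By \eqref{eq:labels},
\[
\sum_{e\text{ leaf}}\langle\phi_e,\chi_e\rangle=\langle\phi_\emptyset,\chi_\emptyset\rangle+\sum_{e\text{ inner}}\mu_e\sum_r\langle\phi_{er},r\rangle .
\]
The expectation of the associated character is zero unless
\begin{equation}\label{eq:dual}
\sum_r\langle\phi_{er},r\rangle=0\qquad\text{for every inner node }e,
\end{equation}
and in that case it is $(-1)^{\langle\phi_\emptyset,\chi_\emptyset\rangle}$. So we need to show that \eqref{eq:dual} forces $\phi_\emptyset=0$.

Call $e$ \emph{active} if $\phi_e\ne0$. Every active inner node has an active child. Let $e$ be an active node at the start of a block, and suppose that it has only one active descendant at the end of that block. Then its active descendants within the block form a single path, and they all carry the vector $\phi_e$. By \eqref{eq:dual}, $\phi_e$ is orthogonal to each of the $a$ challenges on this path. These form a basis, so $\phi_e=0$, a contradiction.

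The number of active nodes thus at least doubles over each block. An active root would require $2^n$ active leaves, so $\phi_\emptyset=0$.
\end{Proof}

\begin{Proof}{Proposition \ref{prop:qbf}}
We may assume that the formula is prenex, with a matrix in conjunctive normal form. Replace the occurrences of each variable by distinct new variables, quantified existentially and innermost. Force them to equal the original variable by a cycle of implications. Every variable then occurs at most three times. The usual arithmetization, a product with one factor per clause, has degree at most three in each variable.

Shen's protocol \cite{Shen} has the following properties for such a formula with $k$ variables, over any finite field $\F$. There are $t=O(k^2)$ rounds. In each, the prover sends a univariate polynomial of degree at most three and then receives a uniform element of $\F$. The check in a round takes polynomial time and involves only the current polynomial, the preceding one and the past challenges. A final check compares the last polynomial with the arithmetized matrix, both evaluated at the challenges. A true formula is accepted with probability one, and a false one with probability at most $3t/|\F|$.

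Take $|\F|=2^d$ with $6t\le2^d<12t$. A polynomial is written with $4d$ bits. Perform each check when the last of these bits is written, and add one step for the final check. This is a window game with $m=8d$ and $J=4dt+1$, and $2^m<(12t)^8$.
\end{Proof}

\section{Proofs for Section \ref{sec:BP}}

\begin{Proof}{Proposition \ref{prop:cont}}
We apply recursiveness of the evaluation backwards over the slots. By induction, the continuation value at the end of period $i$ is $C_i(x)$, a function of $X_i$ and $x$. During the third slot this function and all rewards of the period are known. This gives the inner maximum in \eqref{eq:bellman}.

At the end of the second slot, the quantity to be evaluated depends on new information only through $\xi_i$. In case (A.), the increment lies between those of the underlying Brownian motion with constant drifts $-\delta$ and $\delta$. In case (B.), the probability of no jump lies between $e^{-(\lambda+\delta)\Delta}$ and $e^{-(\lambda-\delta)\Delta}$. In both cases the conditional probability of $\xi_i=1$ lies in $I$, and constant controls attain its endpoints. This gives the outer maximum in \eqref{eq:bellman}.

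The first driver is a Brownian motion in the full filtration under every measure of the family. The first slot therefore contributes the expectation under the transition law of $X$.
\end{Proof}

\begin{Proof}{Corollary \ref{cor:swing}}
Use the construction with $p=\theta=1/2$, so that $I=[0,1]$. The maximum over $q$ in \eqref{eq:bellman} is then a maximum over $\xi$. In each of the first $R+1$ periods, and for each $\xi$, the positive rewards form a lot with a constant price. The size of the lot is $1$, $3$ or $L$, and is determined by the period and $\xi$. After the inspection, or if $\sigma=0$ in period $R+1$, we regard the lot as having price zero.

Replace such a period by three dates. The first offers the lot for $\xi=1$, the second offers the lot for $\xi=0$, and the third pays zero. The refraction rule allows the holder to use at most one of the two lots, and it does not restrict the next period. Give the dates of period $R+2$ volume one and separate them by dates that pay zero.

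The resulting contract has the recursion \eqref{eq:bellman}, and hence the same value. The scaling of Lemma~\ref{lem:scale} corresponds to multiplying $L$ and all volume limits by $B$. The proofs of Theorems~\ref{th:query} and~\ref{th:pspace} now apply.
\end{Proof}

\end{document}
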